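\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{cla}[teo]{Claim}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{question}{Question}

\newcommand{\pack}{\operatorname{pack}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\I}{\mathcal I}

\begin{document}

\title{Packing indices in non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite partition of an amenable group has a cell with only boundedly many pairwise disjoint translates. A non-abelian free group, on the other hand, is the union of two P-small sets, i.e.\ sets with infinitely many pairwise disjoint translates. Banakh, Protasov and Slobodianiuk asked whether such packing properties characterize amenability. We answer the qualitative form of this question in the negative: there is a finitely generated non-amenable group in which every partition into $m$ cells has a cell whose packing index is bounded in terms of $m$. We also construct a torsion group which is the union of three P-small sets, and show that two suffice only in the presence of a free subgroup.
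\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a subset of a group $G$. The {\em packing index} of $A$, written $\pack(A)$, is the supremum of the sizes of the finite sets $T\subseteq G$ for which the translates $tA$, $t\in T$, are pairwise disjoint. If there is an infinite $T$ with this property then $A$ is called {\em P-small}, or small in the sense of Prodanov. Recall that $G$ is {\em amenable} if it carries a left invariant finitely additive probability measure defined on all its subsets.

If an amenable group is partitioned into $m$ cells then one of them has measure at least $1/m$, and therefore packing index at most $m$. At the other extreme, a group containing a non-abelian free subgroup is the union of two P-small sets. For these facts and their context see \cite{Ban}, \cite{BL}, \cite{BPS} and \cite{PS}. By a theorem of Ol'shanskii \cite{Ol}, there are groups to which neither statement applies. A weaker conclusion is known to hold in all groups: Banakh, Ravsky and Slobodianiuk showed that every partition into $m$ cells has a cell $A$ such that $m!$ left translates of $AA^{-1}$ cover the group (see \cite{Ban}). This gives no bound on $\pack(A)$, as the free groups show.

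Banakh, Protasov and Slobodianiuk \cite[\S 10]{BPS} left open the problem whether amenability can be characterized by packing indices. Its qualitative form is the following.

\begin{question}\label{q1}
Suppose every finite partition of $G$ has a cell of finite packing index. Must $G$ be amenable?
\end{question}

A positive answer would strengthen Tarski's theorem on paradoxical decompositions: a finite partition of a non-amenable group could be chosen once and for all so that each cell has any prescribed finite number of disjoint translates. One may also suspect that such a strong paradox can only come from a free subgroup.

\begin{question}\label{q2}
Suppose $G$ is a finite union of P-small sets. Must $G$ contain a non-abelian free subgroup?
\end{question}

We show that both answers are negative.

\begin{teo}\label{main1}
There are a finitely generated non-amenable group $G$ and a function $k:\mathbb N\to\mathbb N$ such that every partition of $G$ into $m$ cells has a cell of packing index at most $k(m)$. In particular, $G$ is not a finite union of P-small sets. One can take $G$ to be a residually finite torsion group with no non-trivial amenable normal subgroup, or to be torsion-free.
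\end{teo}

\begin{teo}\label{main2}
A group is the union of two P-small sets if and only if it contains a non-abelian free subgroup. For every prime $p$, there is a finitely generated residually finite $p$-group which is the union of three left translates of one P-small set.
\end{teo}

Thus the groups that are not finite unions of P-small sets form a class lying strictly between the amenable groups and the groups without non-abelian free subgroups. Our function $k$ is not explicit, and we do not treat the version of Question~\ref{q1} in which the cell is required to have packing index at most $m$.

The group behind Theorem~\ref{main1} is not new. It comes from the work of Ershov and Jaikin-Zapirain \cite{Er}, \cite{EJ} on Golod--Shafarevich groups, and was used by Ershov, Golan and Sapir \cite{EGS} in their study of Tarski numbers. They rely on Ozawa's observation that the translating elements of a paradoxical decomposition generate a non-amenable subgroup. In our situation there are many translating elements to choose from, and the point is that a few of them can be chosen to generate an amenable subgroup. The group in Theorem~\ref{main2} is built by the method of Schlage-Puchta \cite{SP} and Osin \cite{Os}. Passing from such a group to a decomposition by means of the marriage theorem is an idea from \cite{EGS}, where the needed inequality comes from cost and random forests. We need an inequality for the cosets of an infinite subgroup, and we obtain it by linear algebra.

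Here is the plan of the paper. In \S 2 we extend packing indices to group actions and deal with partitions into two cells. In \S 3 we prove Theorem~\ref{main1}. In \S 4 we draw consequences for invariant ideals, minimal actions and paradoxical towers, and prove a stronger recurrence theorem for boundary actions. In \S 5 we construct the torsion group of Theorem~\ref{main2}.

\section{Packings and P-small sets}

All $G$-sets and $G$-spaces are assumed to be non-empty. A group is always considered as acting on itself by left translation.

\begin{defi}
Suppose $X$ is a $G$-set, $A\subseteq X$ and $r\geq 2$. A finite set $T\subseteq G$ is an {\em $r$-packing} for $A$ if every point of $X$ belongs to $tA$ for at most $r-1$ elements $t\in T$. We let $\pack_r(A)\in\mathbb N\cup\{\infty\}$ be the supremum of the sizes of the $r$-packings for $A$, and we write $\pack(A)$ for $\pack_2(A)$.
\end{defi}

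If $T$ is an $r$-packing for $A$ then so are $gT$, for $g\in G$, and all subsets of $T$. Also, $Tg^{-1}$ is an $r$-packing for $gA$, so that $\pack_r(gA)=\pack_r(A)$. In the same way, left translates of P-small sets are P-small.

\begin{lemma}\label{mean}
Suppose $H\leq G$ and $\mu$ is an $H$-invariant finitely additive probability measure on all subsets of a $G$-set $X$. If $T\subseteq H$ is a non-empty $r$-packing for $A\subseteq X$ then $\mu(A)\leq (r-1)/|T|$.
\end{lemma}

\begin{proof}
Integrate the inequality $\sum_{t\in T}1_{tA}\leq r-1$.
\end{proof}

The property in Question~\ref{q2} has a dynamical meaning. An action on a compact Hausdorff space is {\em minimal} if all orbits are dense. A subset $U$ of the space is {\em weakly wandering} if there is an infinite $T\subseteq G$ such that the sets $tU$, $t\in T$, are pairwise disjoint.

\begin{prop}\label{equiv}
The following are equivalent, for any group $G$.
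\begin{enumerate}
\item $G$ is a finite union of P-small sets.
\item Some minimal action of $G$ on a compact Hausdorff space has a non-empty weakly wandering open set.
\item $G$ is a finite union of left translates of one P-small set.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $G=A_1\cup\dots\cup A_m$, where each $A_i$ is P-small. Let $X$ be a minimal non-empty closed invariant subset of $\beta G$. The sets $\{u\in X:A_i\in u\}$ are clopen in $X$, weakly wandering, and cover $X$. One of them is non-empty, which gives (2).

Suppose $U\subseteq X$ witnesses (2). By minimality and compactness, $X=FU$ for some finite $F\subseteq G$. Fix $x\in X$ and let $A=\{g:gx\in U\}$. Then $G=FA$, and $A$ is P-small since $tA=\{g:gx\in tU\}$, for all $t$. This gives (3). Clearly, (3) implies (1).
\end{proof}

We now prove the first assertion of Theorem~\ref{main2}. We use the theorem of J\'onsson and Dekker, see \cite[\S 1]{EGS}. It says that $G$ contains a non-abelian free subgroup if and only if there are pairwise disjoint sets $P_1,\dots,P_4\subseteq G$ and elements $g_1,\dots,g_4$ such that
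\[
G=g_1P_1\cup g_2P_2=g_3P_3\cup g_4P_4.
\]

\begin{prop}\label{two}
The following are equivalent, for any group $G$.
\begin{enumerate}
\item $G$ contains a non-abelian free subgroup.
\item $G$ is the union of two P-small sets.
\item $G=A\cup B$, where $\pack(A)\geq 4$ and $\pack(B)\geq 2$.
\end{enumerate}
\end{prop}

\begin{proof}
The implication from (1) to (2) is the standard one. Let $x,y$ freely generate $F\leq G$, and let $C$ contain exactly one element from each coset $Fg$. Let $W$ be the set of reduced words that begin with $x$ or $x^{-1}$. The sets $y^nWC$, for $n\in\mathbb Z$, are pairwise disjoint, and so are the sets $x^n(F\setminus W)C$. Clearly, (2) implies (3).

Assume (3). There is $h$ with $hB\cap B=\emptyset$. Then $hB\subseteq A$, and so $G=A\cup h^{-1}A$. Pick $t_1,\dots,t_4$ such that the sets $P_i=t_iA$ are pairwise disjoint. We have
\[
G=t_1^{-1}P_1\cup h^{-1}t_2^{-1}P_2=t_3^{-1}P_3\cup h^{-1}t_4^{-1}P_4,
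\]
and (1) follows from the theorem of J\'onsson and Dekker.
\end{proof}

\section{Bounding the packing indices}

We first isolate the property of the group that we shall use. By a $d$-generated group we mean a group generated by at most $d$ elements.

\begin{defi}
For $d\geq 1$, let $\iota_G(d)$ be the least index of a subgroup $N\leq G$ all of whose $d$-generated subgroups are amenable. We say that $G$ has {\em property} $({\rm V})$ if $\iota_G(d)$ is finite, for every $d$.
\end{defi}

\begin{teo}\label{bound}
Suppose $G$ has property $({\rm V})$. Let $m\geq 1$ and $r\geq 2$, and put $q=m(r-1)$. If a $G$-set $X$ is covered by sets $A_1,\dots,A_m$ then, for some $i$,
\[
\pack_r(A_i)\leq q\cdot\iota_G(mq).
\]
In particular, $\pack(A_i)\leq m\cdot\iota_G(m^2)$, for some $i$.
\end{teo}

\begin{proof}
Fix a subgroup $N$ of index $\iota_G(mq)$ all of whose $mq$-generated subgroups are amenable. Suppose the conclusion fails. Then every $A_i$ has an $r$-packing $T_i$ with $|T_i|>q\cdot[G:N]$. Some left coset of $N$ contains a subset $T_i'$ of $T_i$ of size $q+1$. Pick $t_i\in T_i'$ and let
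\[
S_i=t_i^{-1}T_i'.
\]
Then $S_i$ is an $r$-packing for $A_i$ of size $q+1$, it is contained in $N$, and it contains the identity.

Let $H$ be the subgroup generated by $S_1\cup\dots\cup S_m$. It is an $mq$-generated subgroup of $N$, and so it is amenable. Push a left invariant measure on $H$ forward by an orbit map $h\mapsto hx$. This gives an $H$-invariant finitely additive probability measure $\mu$ on all subsets of $X$. By Lemma~\ref{mean},
\[
1=\mu(X)\leq\sum_{i=1}^m\mu(A_i)\leq\frac{m(r-1)}{q+1}=\frac{q}{q+1},
\]
a contradiction.
\end{proof}

Note that the number of generators of $H$ depends only on $m$ and $r$. This is what allows us to choose $N$ before deciding how large the packings $T_i$ must be.

It remains to produce non-amenable groups with property $({\rm V})$. We use the following consequence of the results of \cite{Er} and \cite{EJ}.

\begin{teo}[{\cite[Theorem 1.3]{EGS}}]\label{EGS}
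There is a finitely generated non-amenable group $\Gamma$ which has, for every $d$, a subgroup $\Gamma_d$ of finite index all of whose $d$-generated subgroups are finite.
\end{teo}

\begin{prop}\label{examples}
Each of the following classes contains a finitely generated non-amenable group with property $({\rm V})$:
\begin{enumerate}
\item residually finite torsion groups with no non-trivial amenable normal subgroup,
\item torsion-free groups.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ and $\Gamma_d$ be as in Theorem~\ref{EGS}. Replacing each $\Gamma_d$ by the intersection of its conjugates, we may assume that it is normal.

For (1), let $G$ be the quotient of $\Gamma$ by its largest amenable normal subgroup. Since amenability is preserved by extensions, $G$ is non-amenable and has no non-trivial amenable normal subgroup. Let $N_d$ be the image of $\Gamma_d$ in $G$. It is normal and has finite index. Its $d$-generated subgroups are images of $d$-generated subgroups of $\Gamma_d$, so they are finite. Hence $G$ has property $({\rm V})$. It is a torsion group since $N_1$ is one. Finally, $\bigcap_dN_d$ is normal and locally finite, and therefore trivial. So $G$ is residually finite.

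For (2), write $\Gamma=F/R$, where $F$ is free of finite rank, and let $G=F/[R,R]$. By a theorem of Higman \cite{Hi}, every group of the form $F/[R,R]$, with $F$ free and $R$ normal in $F$, is torsion-free. The group $G$ maps onto $\Gamma$, so it is non-amenable. The kernel of this map is abelian. Thus the preimage of $\Gamma_d$ has finite index in $G$, and its $d$-generated subgroups are abelian-by-finite, hence amenable.
\end{proof}

Theorem~\ref{main1} now follows from Theorem~\ref{bound} and Proposition~\ref{examples}, with $k(m)=m\cdot\iota_G(m^2)$.

\section{Recurrence}

Throughout this section $G$ is a group with property $({\rm V})$. In particular, it may be either of the non-amenable groups of Proposition~\ref{examples}.

Banakh and Lyaskovska \cite{BL} studied proper left invariant ideals of subsets of a group which are complete with respect to packings, in the sense that a set with arbitrarily many translates that are disjoint modulo the ideal must itself belong to the ideal. The null ideal of an invariant measure is the basic example. We show that such ideals can exist without an invariant measure. Note that maximal proper left invariant ideals exist in every group, by Zorn's Lemma.

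\begin{coro}\label{ideals}
Let $\I$ be a maximal proper left invariant ideal of subsets of $G$. Suppose $A\notin\I$ and $r\geq 2$. Then there is $k$ such that every $k$-element subset of $G$ contains distinct $t_1,\dots,t_r$ with $t_1A\cap\dots\cap t_rA\notin\I$.
\end{coro}

\begin{proof}
By maximality, the ideal generated by $\I$ and the left translates of $A$ is not proper. So there is a finite $F\subseteq G$ with $G\setminus FA\in\I$. Let $X$ be the set of all ultrafilters on $G$ that are disjoint from $\I$. This is a non-empty $G$-set. Let $\widehat A=\{u\in X:A\in u\}$. Then $X=F\widehat A$, so $\pack_r(\widehat A)$ is finite, by Theorem~\ref{bound}. If $u\in t_1\widehat A\cap\dots\cap t_r\widehat A$ then $t_1A\cap\dots\cap t_rA$ belongs to $u$, and hence not to $\I$. Thus $k=\pack_r(\widehat A)+1$ is as required.
\end{proof}

Next, we obtain a form of the Poincar\'e recurrence theorem for actions which need not have an invariant measure.

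\begin{coro}\label{minimal}
Suppose $G$ acts minimally on a compact Hausdorff space $X$ and $U\subseteq X$ is open and non-empty. Then $\pack_r(U)$ is finite, for every $r$. In particular, $U$ is not weakly wandering.
\end{coro}

\begin{proof}
Finitely many translates of $U$ cover $X$, so Theorem~\ref{bound} applies.
\end{proof}

We recall two notions used to prove that crossed products are purely infinite. Following \cite{GGKN}, a countable group $G$ has {\em $n$-paradoxical towers} if, for every finite $D\subseteq G$, there are sets $A_1,\dots,A_n\subseteq G$ and elements $g_1,\dots,g_n$ such that $G=\bigcup_ig_iA_i$ and the sets $dA_i$, for $d\in D$ and $i\leq n$, are pairwise disjoint. Following \cite{JR}, an action on a space $X$ is {\em $n$-filling} if, for all non-empty open $U_1,\dots,U_n$, there are $g_1,\dots,g_n$ with $X=\bigcup_ig_iU_i$. It is noted in \cite{GGKN} that $F_2\times\mathbb Z$ has no paradoxical towers. That group has an infinite center. By Proposition~\ref{examples} and the next corollary, there is also a non-amenable example with no non-trivial amenable normal subgroup.

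\begin{coro}\label{towers}
For every $n$, the group $G$ has no $n$-paradoxical towers and no $n$-filling action on an infinite Hausdorff space.
\end{coro}

\begin{proof}
A finite group clearly has neither, so suppose $G$ is infinite. Let $k=n\cdot\iota_G(n^2)+1$. Towers for a set $D$ of size $k$ would give a cover of $G$ by $n$ sets of packing index at least $k$, contradicting Theorem~\ref{bound}.

Suppose $G$ has an $n$-filling action on an infinite Hausdorff space $X$. Every orbit is dense, and hence infinite. Pick $x\in X$ and $t_1,\dots,t_k$ such that the points $t_jx$ are distinct. Then $x$ has an open neighborhood $U$ such that the sets $t_jU$ are pairwise disjoint. Since $n$ translates of $U$ cover $X$, this again contradicts Theorem~\ref{bound}.
\end{proof}

For boundary actions Corollary~\ref{minimal} can be improved considerably. Let $\Prob(X)$ be the space of Radon probability measures on a compact Hausdorff space $X$, with the weak$^*$ topology. A compact $G$-space $X$ is a {\em boundary} if the closure of every orbit in $\Prob(X)$ contains all the point masses. Every non-amenable group has a boundary with more than one point, and such a boundary carries no invariant probability measure, see \cite{Gl}.

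\begin{teo}\label{boundary}
Suppose $X$ is a boundary of $G$, $U\subseteq X$ is open and non-empty, and $s\geq 1$. Then there is a subgroup $N$ of finite index in $G$ such that
\[
U\cap g_1U\cap\dots\cap g_sU\neq\emptyset,\qquad\mbox{for all } g_1,\dots,g_s\in N.
\]
\end{teo}

\begin{proof}
Let
\[
W=\Big\{\mu\in\Prob(X):\mu(U)>1-\frac{1}{s+1}\Big\}.
\]
This set is open and contains a point mass. Since $X$ is a boundary, the translates of $W$ cover $\Prob(X)$. By compactness, there are $f_1,\dots,f_l\in G$ with $\Prob(X)=f_1W\cup\dots\cup f_lW$. Fix a normal subgroup $N$ of finite index all of whose $ls$-generated subgroups are amenable.

\begin{cla}
Every $s$-generated subgroup $H$ of $N$ fixes a point of $W$.
\end{cla}

\begin{proof}
The subgroups $f_jHf_j^{-1}$, for $j\leq l$, together generate an $ls$-generated subgroup of $N$. This subgroup is amenable, so it fixes some $\mu\in\Prob(X)$. Pick $j$ with $\mu\in f_jW$. Then $f_j^{-1}\mu$ belongs to $W$ and is fixed by $H$.
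\end{proof}

Now, given $g_1,\dots,g_s\in N$, let $\mu\in W$ be fixed by all of them. The complement of each of the $s+1$ sets $U,g_1U,\dots,g_sU$ has $\mu$-measure less than $1/(s+1)$. Therefore these sets have a common point.
\end{proof}

\section{A torsion group covered by three P-small sets}

In this section we prove the second assertion of Theorem~\ref{main2}. Let us first describe the idea. If $L$ is an infinite subgroup of $G$ then any set meeting each coset $Lg$ in at most one point is P-small. We want three translates of such a set to cover $G$. After taking inverses, this becomes the problem of assigning to each $g\in G$ one of the cosets $gL$, $gaL$, $gbL$ in a one-to-one way, where $a,b\in G$ are fixed. In the free product of $L$ and the free group on $a,b$ this is easy, since the graph joining $gL$ to $gaL$ and $gbL$ is a tree. We shall make every element torsion by relations so sparse that at least half of the edges of any finite subgraph of the relevant form remain linearly independent.

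Fix a prime $p$. By a theorem of Golod \cite{Go}, there is an infinite finitely generated residually finite group $L$ in which every element has order a power of $p$. Let
\[
P=L*F(a,b),
\]
where $F(a,b)$ is the free group on $a$ and $b$. Let $\rho:P\to L$ be the retraction which sends $a$ and $b$ to the identity. Enumerate $P$ as $\{w_j:j\geq 1\}$. For each $j$, fix a power $n_j$ of $p$ such that
\[
n_j\geq 2^j\qquad\mbox{and}\qquad\rho(w_j)^{n_j}=1.
\]

\begin{defi}
A normal subgroup $K$ of $P$ is {\em admissible} if $P/K$ is a finite $p$-group and $w_j^{n_j}\in K$, for all $j$. We let $K_\infty$ be the intersection of all admissible subgroups, and $G=P/K_\infty$.
\end{defi}

The intersection of two admissible subgroups is admissible. The group $G$ is finitely generated and residually finite, and each of its elements has order a power of $p$. If $M$ is a normal subgroup of finite index in $L$ then $\rho^{-1}(M)$ is admissible. Since $L$ is residually finite, it follows that $L\cap K_\infty$ is trivial. We may therefore regard $L$ as a subgroup of $G$. We also write $a$ and $b$ for the images of these elements in $G$.

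\begin{lemma}\label{hall}
For every finite $B\subseteq G$, the set
\[
\mathcal N(B)=\{gL,\ gaL,\ gbL:g\in B\}
\]
consists of at least $|B|$ distinct cosets.
\end{lemma}

\begin{proof}
Choose an admissible $K$ such that $B$ maps injectively to $Q=P/K$. We write $\bar w$ for the image in $Q$ of an element $w$ of $P$ or of $G$. Let $V$ be the free left $\mathbb F_p[Q]$-module on two generators $e_a,e_b$. Form the semidirect product $V\rtimes Q$, with multiplication
\[
(v,x)(v',x')=(v+xv',xx').
\]
There is a unique homomorphism $\theta:P\to V\rtimes Q$ such that $\theta(\ell)=(0,\bar\ell)$, for $\ell\in L$, $\theta(a)=(e_a,\bar a)$ and $\theta(b)=(e_b,\bar b)$. Write $\theta(w)=(\delta(w),\bar w)$. Then
\[
\delta(uw)=\delta(u)+\bar u\,\delta(w),\qquad\mbox{for all } u,w\in P.
\]
Let $z_j=\delta(w_j^{n_j})$, and let $Z$ be the submodule of $V$ generated by all the $z_j$. The following is the counting argument of \cite{SP}.

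\begin{cla}\label{dim}
The dimension of $Z$ over $\mathbb F_p$ is at most $|Q|$.
\end{cla}

\begin{proof}
We have
\[
z_j=(1+\bar w_j+\dots+\bar w_j^{\,n_j-1})\,\delta(w_j).
\]
The order of $\bar w_j$ divides $n_j$. If it is smaller than $n_j$ then every power of $\bar w_j$ occurs in this sum a multiple of $p$ times, and so $z_j=0$. If it is equal to $n_j$ then, since $\bar w_jz_j=z_j$, the $Q$-orbit of $z_j$ has at most $|Q|/n_j$ elements. The space $Z$ is spanned by these orbits. Hence
\[
\dim Z\leq\sum_{j\geq 1}\frac{|Q|}{n_j}\leq|Q|.\qedhere
\]
\end{proof}

Let $E_B=\{\bar ge_a,\ \bar ge_b:g\in B\}$. This set has $2|B|$ elements. Let $Y$ be the subspace of $V/Z$ spanned by the image of $E_B$.

\begin{cla}\label{lower}
$\dim Y\geq|B|$.
\end{cla}

\begin{proof}
The set $E=Qe_a\cup Qe_b$ is a basis of $V$ over $\mathbb F_p$. Choose $E_0\subseteq E$ which maps bijectively onto a basis of $V/Z$. Then $|E\setminus E_0|=\dim Z$. For fixed $g\in B$, as $x$ runs through $Q$, the vectors $x\bar ge_a$ and $x\bar ge_b$ together run through $E$ exactly once. By Claim~\ref{dim},
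\[
\sum_{x\in Q}|xE_B\setminus E_0|=|B|\cdot\dim Z\leq|B|\cdot|Q|.
\]
So there is $x\in Q$ with $|xE_B\setminus E_0|\leq|B|$. Then at least $|B|$ elements of $xE_B$ belong to $E_0$, and these are linearly independent modulo $Z$. Thus $\dim xY\geq|B|$. Since $x$ acts on $V/Z$ as a linear automorphism, the claim follows.
\end{proof}

\begin{cla}\label{upper}
$\dim Y\leq|\mathcal N(B)|$.
\end{cla}

\begin{proof}
Compose $\theta$ with the natural map onto the finite $p$-group $(V/Z)\rtimes Q$. The resulting homomorphism kills every $w_j^{n_j}$, so its kernel is admissible. It therefore factors through $G$. In other words, $\delta$ induces a map $\Delta:G\to V/Z$ such that
\[
\Delta(gh)=\Delta(g)+\bar g\,\Delta(h),\qquad\mbox{for all } g,h\in G.
\]
Since $\Delta$ vanishes on $L$, it is constant on each coset $gL$. Moreover, for $g\in G$ and $c\in\{a,b\}$,
\[
\Delta(gc)-\Delta(g)=\bar ge_c+Z.
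\]
It follows that $Y$ is contained in the span of the values taken by $\Delta$ on the cosets in $\mathcal N(B)$. There are at most $|\mathcal N(B)|$ such values.
\end{proof}

Claims~\ref{lower} and~\ref{upper} together give $|\mathcal N(B)|\geq|B|$, and the lemma is proved.
\end{proof}

We use the marriage theorem in the form due to M.~Hall \cite{Ha}: if $(S_i)_{i\in I}$ is a family of finite sets and $|\bigcup_{i\in J}S_i|\geq|J|$, for all finite $J\subseteq I$, then the family has a system of distinct representatives.

\begin{teo}\label{three}
There is $A\subseteq G$ such that $G=A\cup aA\cup bA$ and the sets $\ell A$, for $\ell\in L$, are pairwise disjoint.
\end{teo}

\begin{proof}
By Lemma~\ref{hall} and the marriage theorem, there is a function $c:G\to\{1,a,b\}$ such that the map $g\mapsto g\,c(g)L$ is injective. Let
\[
C=\{g\,c(g):g\in G\}.
\]
Then $G=C\cup Ca^{-1}\cup Cb^{-1}$, and $C$ meets each coset $gL$ in at most one point. If $x\ell=x'\ell'$, with $x,x'\in C$ and $\ell,\ell'\in L$, then $xL=x'L$, so $x=x'$ and $\ell=\ell'$. Thus the sets $C\ell$, for $\ell\in L$, are pairwise disjoint. Taking inverses, we see that $A=C^{-1}$ is as required.
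\end{proof}

Since $L$ is infinite, the set $A$ is P-small. Together with Proposition~\ref{two}, this completes the proof of Theorem~\ref{main2}. A torsion group has no non-trivial free subgroup, so Proposition~\ref{two} also shows that $G$ cannot be covered by two P-small sets. Finally, combining Theorem~\ref{three}, Proposition~\ref{equiv} and Corollary~\ref{minimal}, we obtain the following.

\begin{coro}
Among the finitely generated residually finite non-amenable torsion groups, there is one which has a minimal action on a compact Hausdorff space with a non-empty weakly wandering open set, and there is one which has no such action. \qed
\end{coro}

\end{document}
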